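\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}

\title{A short proof of Selberg's bounds for $r$-gaps between zeta zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riemann zeta-function, gaps between zeros, explicit formula}
\subjclass{Primary 11M06; Secondary 11M26}

\begin{document}

\begin{abstract}
We give a short proof of the unconditional bounds for large and small $r$-gaps between zeros of the Riemann zeta-function that Selberg announced and Inoue proved. We apply the explicit formula to a strictly positive test function. Zeros near the critical line then cause only a small relative error, and the other zeros are handled by a first moment estimate. No $\Omega$-result or moment estimate for $\arg\zeta$ is needed.
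\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Write $\rho=\beta+\ii\gamma$ for a nontrivial zero of $\zeta$, and list the positive ordinates with multiplicity as $\gamma_1\le\gamma_2\le\cdots$. The number of them in $(0,T]$ is
\begin{equation}\label{RvM}
N(T)\sim\frac{T}{2\pi}\log T .
\end{equation}
Consequently, for each positive integer $r$, the quantities
\[
\lambda_r=\limsup_{n\to\infty}\frac{\gamma_{n+r}-\gamma_n}{2\pi r/\log\gamma_n},
\qquad
\mu_r=\liminf_{n\to\infty}\frac{\gamma_{n+r}-\gamma_n}{2\pi r/\log\gamma_n}
\]
satisfy $\mu_r\le1\le\lambda_r$. Selberg \cite[p.~355]{SCP} stated without proof that both differ from $1$ by $\gg r^{-2/3}$, and by $\gg r^{-1/2}$ under the Riemann Hypothesis. Heath-Brown \cite[\S9.26]{Ti} wrote out the case $r=1$. Conrey and Turnage-Butterbaugh \cite{CTB} proved the conditional statement, and Inoue \cite[Theorem~1]{In} proved the unconditional one. Zhao \cite{Zh} has since obtained explicit constants and a positive proportion of such gaps.

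Both \cite{In} and \cite{Zh} rest on Tsang's $\Omega$-theorem \cite[Theorem~3]{Ts} for $S(t+h)-S(t)$, where $S(t)=\pi^{-1}\arg\zeta(\frac12+\ii t)$. Tsang's method, which is set out in detail in \cite{Zh}, writes an average of this difference as a sum over primes plus a sum over zeros off the critical line, and compares their high moments. The sum over zeros is the hard part. It is estimated from Selberg's density theorem together with bounds for the high moments of $S(t+h)-S(t)$. Those bounds in turn require Selberg's unconditional approximation of $S(t)$ by a sum over primes.

The aim of this note is to prove Inoue's theorem without any of this theory of $S(t)$, and without high moments of a sum over zeros.

\begin{theorem}\label{main}
For suitable absolute constants $\theta_1,\theta_2>0$, every integer $r\ge1$ satisfies
\[
\lambda_r>1+\frac{\theta_1}{r^{2/3}}
\quad\text{and}\quad
\mu_r<1-\frac{\theta_2}{r^{2/3}}.
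\]
\end{theorem}

The saving comes from inequality \eqref{key} below. For our test function, moving a nearby zero onto the critical line changes its weight by a small fraction of that same weight. The total error from these zeros is thus a small fraction of the very sum we wish to evaluate, and we need no prior bound for the number of zeros in a short interval.

The other ideas have precedents. Playing large values of a prime sum against a density theorem is the strategy of Selberg \cite{Se} and Tsang \cite{Ts}. Dobner \cite{Do} carried it out for $S(t)$ by comparing the measures of two sets, as we do, though he still uses Tsang's moment bounds to control clusters of zeros. Our Gaussian moments are essentially those of Hughes and Rudnick \cite{HR}. Maples and Rodgers \cite{MR} used density estimates to treat smooth counts of ordinates unconditionally. Absorbing a positive sum over zeros into the other side of an identity is a device that appears, for the Poisson kernel, in \cite{Se}.

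Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:RH} recovers the conditional exponent $1/2$ from it.

\section{\textbf{Proof of Theorem \ref{main}}}\label{sec:proof}

Besides \eqref{RvM} and the estimates of Stirling and Mertens, we quote two classical unconditional results. The first is the Guinand--Weil explicit formula (see \cite[Lemma~1]{GG}). Let $G$ be real on $\mathbb R$, and holomorphic and $O((1+|z|)^{-2})$ in $|\Im z|\le1$. With $\widehat G(\xi)=\int_{\mathbb R}G(u)e^{-\ii u\xi}\,du$, we have
\begin{multline}\label{EF}
\sum_\rho G\Big(\frac{\rho-1/2}{\ii}\Big)
=G\Big(\frac{\ii}{2}\Big)+G\Big(-\frac{\ii}{2}\Big)
+\frac1{2\pi}\int_{\mathbb R}G(u)\omega(u)\,du\\
-\frac1{2\pi}\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\big(\widehat G(\log n)+\widehat G(-\log n)\big),
\end{multline}
where $\omega(u)=\Re\frac{\Gamma'}{\Gamma}(\frac14+\frac{\ii u}2)-\log\pi=\log(2+|u|)+O(1)$. The second is Selberg's density theorem (\cite[Theorem~1]{Se}, \cite[Theorem~9.19(C)]{Ti}). The number of zeros with $\beta>\frac12+\delta$ and $0<\gamma\le T$ satisfies
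\begin{equation}\label{ZD}
N(\tfrac12+\delta,T)\ll T^{1-\delta/4}\log T
\qquad\text{uniformly for }0\le\delta\le\tfrac12 .
\end{equation}

Our test function is $F(z)=\int_{-1/2}^{1/2}f(z+v)\,dv$, where
\[
f(z)=\frac1{2\pi}\int_{-1}^1(1-|\xi|)^2e^{\ii\xi z}\,d\xi=\frac{2(z-\sin z)}{\pi z^3}.
\]
Thus $\int_{\mathbb R}f=\int_{\mathbb R}F=1$ and $\widehat F(\xi)=\max(1-|\xi|,0)^2\,\frac{\sin(\xi/2)}{\xi/2}$. For real $x,y$, the closed form of $f$ shows that
\[
f(x)\asymp\frac1{1+x^2},\qquad f(x+\ii y)\ll\frac{e^{|y|}}{1+x^2}.
\]
Both estimates pass to $F$, so Cauchy's inequality on discs of radius $1$ gives $F''(x+\ii y)\ll e^{|y|}F(x)$. The linear term $\ii yF'(x)$ in Taylor's formula is purely imaginary. Hence
\begin{equation}\label{key}
|\Re F(x+\ii y)-F(x)|\ll y^2e^{|y|}F(x).
\end{equation}

Fix a real number $m\ge6$, let $T\to\infty$, and set
\[
h=\frac{2\pi m}{\log T},\qquad X=e^{1/h}=T^{1/(2\pi m)}.
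\]
An interval of length $h$ at height $T$ contains about $m$ ordinates on average. Implied constants are absolute unless a subscript says otherwise, but $o(1)$ and the meaning of ``large $T$'' may depend on $m$. For $t\in[T,2T]$ we compare
\[
A(t)=\sum_{T/2<\gamma\le3T}F\Big(\frac{\gamma-t}h\Big)
\quad\text{and}\quad
P(t)=\sum_{n\le X}a(n)\cos(t\log n),
\]
where $a(n)=-\pi^{-1}h\Lambda(n)n^{-1/2}\widehat F(h\log n)$.

\begin{lemma}\label{zeros}
There is an absolute constant $C$ such that, for $0<\eta\le1$ and large $T$, the inequality
\[
|A(t)-m-P(t)|\le C\eta^2A(t)+2
\]
holds for all $t\in[T,2T]$ outside a set of measure at most $Cme^{-m\eta}T$.
\end{lemma}

\begin{proof}
Apply \eqref{EF} to $G(z)=F((z-t)/h)$, for which $\widehat G(\xi)=he^{-\ii t\xi}\widehat F(h\xi)$. The prime powers contribute $P(t)$. Since $\omega(t+hv)=\log T+O(\log(2+|v|))$, the integral contributes $m+O(h)$. The terms $G(\pm\ii/2)$ and the zeros with $\gamma\notin(T/2,3T]$ contribute
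\[
\ll XT^{-2}+X\sum_\rho(T+|\gamma|)^{-2}\ll XT^{-1}\log T=o(1).
\]
Writing $y_\rho=(\frac12-\beta)/h$ and taking real parts, we get, uniformly in $t$,
\begin{equation}\label{EF2}
\sum_{T/2<\gamma\le3T}\Re F\Big(\frac{\gamma-t}h+\ii y_\rho\Big)=m+P(t)+o(1).
\end{equation}
We have $y^2e^{|y|}\le e\eta^2$ if $|y|\le\eta$, and $y^2e^{|y|}\le e^{2|y|}\le e^2e^{m(|y|-\eta)}$ otherwise. Also $e^{m|y_\rho|}=T^{|\beta-1/2|/(2\pi)}$. So \eqref{key} and \eqref{EF2} give
\[
|A(t)-m-P(t)|\le C_1\eta^2A(t)+B(t)+o(1),
\]
where $C_1$ is absolute and
\[
B(t)=C_1e^{-m\eta}\sum_{0<\gamma\le3T}T^{|\beta-1/2|/(2\pi)}F\Big(\frac{\gamma-t}h\Big)\ge0.
\]
The zeros are symmetric about the critical line and $\frac1{2\pi}<\frac14$, so \eqref{ZD} yields
\begin{align*}
\sum_{0<\gamma\le3T}T^{|\beta-1/2|/(2\pi)}
&=N(3T)+\frac{\log T}{\pi}\int_0^{1/2}T^{\delta/(2\pi)}N(\tfrac12+\delta,3T)\,d\delta\\
&\ll T\log T.
\end{align*}
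The set where $B(t)>1$ therefore has measure at most $\int_{\mathbb R}B\ll e^{-m\eta}hT\log T\ll me^{-m\eta}T$.
\end{proof}

\begin{lemma}\label{primes}
There are absolute constants $\kappa>0$ and $k_0\ge1$ such that, for any integer $k$ with $k_0\le k\le m/2$ and large $T$, each of the two sets
\[
\{t\in[T,2T]:\pm P(t)>\kappa\sqrt{2k}\}
\]
has measure at least $e^{-7k}T$.
\end{lemma}

\begin{proof}
Let $\langle\cdot\rangle$ denote the mean over $[T,2T]$, and let $j\le3m$ be a positive integer. Expand $P(t)^j$ into terms $(n_1/n_2)^{\ii t}$ with $n_1,n_2\le X^j$. As $|a(n)|\le1$, the absolute values of the coefficients sum to at most $X^j$. If $n_1\ne n_2$, then $\langle(n_1/n_2)^{\ii t}\rangle\ll X^j/T$, so these terms contribute $O(X^{2j}/T)=o(1)$. By unique factorization, it follows that
\[
\langle P^j\rangle=\mathbb E\Big(\sum_{p\le X}Z_p\Big)^j+o(1),
\qquad Z_p=\sum_{\ell\ge1}a(p^\ell)\cos(\ell\phi_p),
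\]
where the $\phi_p$ are independent and uniform on $[0,2\pi]$. Each $Z_p$ has mean $0$ and is $O(h)$. Mertens' estimate gives $\sum_{n\le x}\Lambda(n)^2/n\sim\frac12\log^2x$, so by partial summation
\[
\sum_p\mathbb EZ_p^2=\frac12\sum_na(n)^2\longrightarrow
\kappa^2:=\frac1{2\pi^2}\int_0^1\xi\widehat F(\xi)^2\,d\xi>0 .
\]
For $q\ge3$, the $q$th cumulant of $\sum_pZ_p$ is $\ll_q h^{q-2}\sum_p\mathbb EZ_p^2=o(1)$. Thus, for $Y=\pm P/\kappa$ and $j\le3m$, the mean $\langle Y^j\rangle$ tends to the Gaussian moment $M_j$, which is $0$ for odd $j$ and $1\cdot3\cdots(j-1)$ for even $j$. This covers all $j\le4k+6$.

We finish with an argument of Paley--Zygmund type. Put $V=\sqrt{2k}$ and $Q(u)=u^{2k}(u+V)^2(u-V)$. Then
\[
\langle Q(Y)\rangle\longrightarrow VM_{2k+2}-V^3M_{2k}=VM_{2k}>M_{2k}.
\]
Moreover $Q(u)\le0$ for $u\le V$, and $Q(u)\le4u^{2k+3}$ for $u>V$. If $\alpha$ is the proportion of $[T,2T]$ on which $Y>V$, the Cauchy--Schwarz inequality gives $M_{2k}\le5(\alpha M_{4k+6})^{1/2}$ for large $T$. Since $M_{2k}\ge k!\ge(k/e)^k$ and $M_{4k+6}\le(9k)^{2k+3}$, we obtain $\alpha\gg k^{-3}(9e)^{-2k}$. The lemma follows because $(9e)^2<e^7$.
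\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0<\varepsilon<1$, and take $k=\lfloor\varepsilon m^{2/3}\rfloor$ and $\eta=8k/m$. If $m$ is large in terms of $\varepsilon$, then both lemmas apply, $C\eta^2\le\frac12$, and $Cme^{-8k}<e^{-7k}$. So neither set in Lemma~\ref{primes} lies inside the exceptional set of Lemma~\ref{zeros}. For every large $T$, this gives $t_+,t_-\in[T,2T]$ with
\[
A(t_+)\ge\frac{m+\kappa\sqrt{2k}-2}{1+C\eta^2},
\qquad
A(t_-)\le\frac{m-\kappa\sqrt{2k}+2}{1-C\eta^2}.
\]
Hence $\pm(A(t_\pm)-m)\ge\kappa\sqrt{2k}-O(m\eta^2+1)$. Here $\sqrt{2k}\ge\varepsilon^{1/2}m^{1/3}$, whereas $m\eta^2\le64\varepsilon^2m^{1/3}$. Fixing $\varepsilon$ small enough, we find absolute constants $c,m_0>0$ such that
\begin{equation}\label{osc}
\pm(A(t_\pm)-m)\ge2cm^{1/3}\qquad(m\ge m_0).
\end{equation}

Let $\nu(u)$ count the ordinates $\gamma\in(T/2,3T]$ with $|\gamma-u|\le h/2$. By the definition of $F$, the sum $A$ is an average of $\nu$ against the probability density $f$:
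\begin{equation}\label{avg}
A(t)=\int_{\mathbb R}\nu(t+hv)f(v)\,dv .
\end{equation}
Suppose first that $r\ge r_0$, where $r_0$ is a sufficiently large absolute integer.

For small gaps, choose $m=r-cr^{1/3}$. Then $A(t_+)>r$ by \eqref{osc}, so $\nu(u)\ge r+1$ for some $u$. Thus $\gamma_{n+r}-\gamma_n\le h$ for some $\gamma_n\in(T/2,3T]$. Letting $T\to\infty$ gives
\[
\mu_r\le m/r=1-cr^{-2/3}.
\]

For large gaps, choose $m=r+cr^{1/3}$. Then $A(t_-)\le r-1$ by \eqref{osc}. Since $\int_{|v|\le1/h}f\to1$, it follows from \eqref{avg} that $\nu(u)<r$ for some $u$ with $|u-t_-|\le1$. Let $n$ be the largest index with $\gamma_n<u-h/2$. Then $\gamma_{n+r}>u+h/2$, and $\gamma_n>T/2$ by \eqref{RvM}. Letting $T\to\infty$ gives
\[
\lambda_r\ge m/r=1+cr^{-2/3}.
\]

Finally, let $r\ge1$ be arbitrary. An $r_0r$-gap is a sum of $r_0$ consecutive $r$-gaps, and $\log\gamma_{n+1}\sim\log\gamma_n$ by \eqref{RvM}. Therefore $\lambda_r\ge\lambda_{r_0r}$ and $\mu_r\le\mu_{r_0r}$. The theorem follows with $\theta_1=\theta_2=\frac12cr_0^{-2/3}$.
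\end{proof}

\section{\textbf{Conditional result}}\label{sec:RH}

The same argument gives the other half of Selberg's statement, first proved in \cite{CTB}.

\begin{theorem}\label{cond}
If the Riemann Hypothesis holds, there is an absolute constant $\theta>0$ such that $\lambda_r>1+\theta r^{-1/2}$ and $\mu_r<1-\theta r^{-1/2}$ for every integer $r\ge1$.
\end{theorem}

\begin{proof}
Now every $y_\rho$ vanishes, so \eqref{EF2} reads $A(t)=m+P(t)+o(1)$ throughout $[T,2T]$. Lemma~\ref{primes} with $k=\lfloor m/2\rfloor$ then gives \eqref{osc} with $m^{1/2}$ in place of $m^{1/3}$ and $c=\kappa/4$. Repeat the argument following \eqref{osc} with $m=r\mp cr^{1/2}$.
\end{proof}

\section{\textbf{Concluding remark}}

The exponent $2/3$ comes from a single comparison. On a set of relative measure $e^{-O(k)}$, the primes move the count of zeros by $\gg\sqrt k$. Outside a smaller set, zeros off the line move it by $O(1+k^2/m)$. The two effects balance at $k\asymp m^{2/3}$.

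Since $r$ is fixed in the definitions of $\lambda_r$ and $\mu_r$, we could keep $h\log T$ fixed, and we do not recover the range of $h$ in Tsang's theorem. Nor have we computed the constants. Numerical values are given in \cite{Zh} for Theorem~\ref{main}, and in \cite{CTB,In,IKT} for Theorem~\ref{cond}.

\end{document}
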